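\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Let}{\coloneqq}
\newcommand{\tr}{^\intercal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RCP}{\mathrm{RCP}}
\newcommand{\SCP}{\mathrm{SCP}}
\newcommand{\Jr}{J^\star_{\RCP}}
\newcommand{\Js}{J^\star_{N}}
\newcommand{\lip}{L_{\mathbf{SP}}}

\title{Optimal Performance Bounds for the Scenario Approach}
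\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many random constraints a Scenario Convex Program (SCP) needs in order to approximate the optimal value of a Robust Convex Program (RCP) with $n$ variables. Mohajerin Esfahani, Sutter and Lygeros gave a sample size linear in $n$, in terms of a uniform level-set bound on the worst-case violation. Under the same hypotheses we prove an explicit bound in which $n$ is multiplied by the ratio of the level-set bound to the required accuracy. We then determine the worst-case sample size for every level-set bound, up to universal constant factors, whenever the permitted failure probability is at most $\min\{1/4,1/(2n)\}$. Depending on the level-set bound, its growth in $n$ ranges from logarithmic to linear. The results extend to finite unions of convex programs. For Lipschitz uncertainty we also obtain a bound that does not involve $n$.
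\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many design problems in control and operations research ask for a decision that satisfies a convex constraint for every value of an uncertain parameter. Such robust convex programs (RCPs) usually have infinitely many constraints and can be hard to solve. The scenario approach keeps only $N$ randomly drawn constraints, which gives an ordinary convex program, the scenario convex program (SCP). Its feasibility theory was started by Calafiore and Campi \cite{CC05} and made exact by Campi and Garatti \cite{CG08}: with $n$ decision variables, of the order of $(n+\log(1/\beta))/\eps$ scenarios ensure, with confidence $1-\beta$, that the solution violates a new constraint with probability at most $\eps$.

The quality of the optimal \emph{value} is a separate question. Building on Kanamori and Takeda \cite{KT12}, Mohajerin Esfahani, Sutter and Lygeros \cite{MSL15} addressed it through a uniform level-set bound (ULB). This is a function $h$ such that, at each decision, a random scenario comes within $h(\eps)$ of the worst case with probability at least $\eps$. Their main theorem states that the sample size of \cite{CG08} gives an error of at most $\lip h(\eps)$, where $\lip$ is determined by a Slater point. Later work has relied on further structure. Wang and Jungers \cite{WJ22,WJ23} assume Lipschitz dependence on the uncertainty and a lower bound on the measure of balls, and they reduce the failure probability to $n(1-\eps)^N$, with a refinement by inclusion and exclusion. Assif, Chatterjee and Banavar \cite{ACB20} treat non-convex min-max problems. Lauer \cite{Lau23} uses a margin to bound violation probabilities without reference to $n$, for constraints built from bounded features. For general convex programs with a ULB alone, we know of no improvement on \cite{MSL15} and of no matching lower bound.

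Our first contribution is an explicit inequality under the hypotheses of \cite{MSL15}. For every $\delta>h(\eps)$, the error exceeds $\lip\delta$ with probability at most
\[
 2n\big(1-h(\eps)/\delta\big)^{1-n}(1-\eps)^N .
\]
The second and main contribution is the optimal sample size. Put $\ell=\log(2n/\beta)$. An error of at most $\lip\delta$ is guaranteed by a constant multiple of the smallest $M$ for which
\begin{equation}\label{intro}
 M\int_{\{u\,\ge\,\ell/M\,:\ h(u)\le\delta\}}\frac{\delta}{h(u)}\dd u\ \ge\ n .
\end{equation}
For every $h$, every $\delta<h(1/4)$ and every $\beta\le\min\{1/4,1/(2n)\}$, this is also necessary up to a universal factor. The bound of \cite{MSL15} corresponds to replacing the integrand in \eqref{intro} by $1$. For example, if $h(\eps)=\eps^{\alpha}$ and $\beta\le 1/(2n)$, the optimal dependence on $n$ is, up to logarithms, $n^{\min\{1,1/\alpha\}}$. For larger $\beta\le 1/4$ our upper and lower bounds may differ by a factor of order $\log n$, and we do not close this gap. Finally, in the Lipschitz setting of \cite{WJ22} with a convex lower bound on the measure of balls, we replace the factor $n$ by $e$.

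Section~\ref{sec:problem} fixes the setting and recalls the theorem of \cite{MSL15}. Section~\ref{sec:perf} contains the upper and lower bounds, and Section~\ref{sec:ext} carries them over to non-convex programs. Section~\ref{sec:ex} works out two examples, and Section~\ref{sec:concl} lists what remains open. The proofs of the lemmas are collected in Appendix~\ref{app}.

\section*{Notation}

Measurability is meant in the Borel sense, and $\PP^N$ is the $N$-fold product of $\PP$. Logarithms are natural, $a_+\Let\max\{a,0\}$, and $a/0\Let\infty$ for $a>0$. An integral $\int_a^b$ with $a\ge b$ is zero. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\section{Problem Statement}\label{sec:problem}

Let $\X\subset\R^n$ be compact and convex, let $c\in\R^n$, and let $\PP$ be a probability measure on a metric space $\D$. Let $f:\X\times\D\to\R$ be measurable, convex in $x$, and bounded in $d$ for each $x$. With $d_1,\dots,d_N$ drawn independently from $\PP$, consider
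\[
 \RCP:\left\{\begin{array}{ll}\min\limits_{x\in\X}& c\tr x\\ \text{s.t.}& f(x,d)\le0,\ \ d\in\D,\end{array}\right.
 \qquad
 \SCP:\left\{\begin{array}{ll}\min\limits_{x\in\X}& c\tr x\\ \text{s.t.}& f(x,d_i)\le0,\ \ i\le N.\end{array}\right.
\]
Their optimal values, understood as infima, are $\Jr$ and $\Js$. Clearly $\Js\le\Jr$. The following assumption is in force throughout.

\begin{Ass}[Slater Point]\label{ass}
Some $x_0\in\X$ has $s_0\Let-\sup_{d\in\D}f(x_0,d)>0$. We set $\lip\Let(c\tr x_0-\min_{x\in\X}c\tr x)/s_0$.
\end{Ass}

Under this assumption $\Js$ is the infimum of $c\tr x$ over the strictly feasible points of a fixed countable dense subset of the relative interior of $\X$. It is therefore measurable.

\begin{Def}\label{def:ulb}
A nondecreasing right-continuous function $h:[0,1)\to[0,\infty]$ is a \emph{uniform level-set bound} (ULB) if
\[
 \PP\Big[\sup_{v\in\D}f(x,v)-f(x,d)\le h(\eps)\Big]\ge\eps\qquad\text{for all }x\in\X,\ \eps\in[0,1).
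\]
\end{Def}

For such functions this is equivalent to \cite[Definition 3.1]{MSL15}. The smallest function admitted by that definition is nondecreasing and right-continuous, so no generality is lost. The result to be improved reads as follows.

\begin{Thm}[{\cite[Theorem 3.6]{MSL15}}]\label{thm:old}
If $h$ is a ULB, $\eps\in(0,1)$, $\delta>0$ and $h(\eps)\le\delta$, then
\[
 \PP^N\big[\Jr-\Js>\lip\delta\big]\le\sum_{i=0}^{n-1}\binom Ni\eps^i(1-\eps)^{N-i}.
\]
\end{Thm}

In \cite{MSL15} the optimizer of $\SCP$ is assumed to be unique. Remark~\ref{rem:unique} explains why this is not needed.

Given $n$, $h$, $\delta>0$ and $\beta\in(0,1)$, let $N^\star(\delta,\beta)$ be the least $N\in\N$ such that
\begin{equation}\label{goal}
 \PP^N\Big[\Jr-\Js\in[0,\lip\delta]\Big]\ge1-\beta
\end{equation}
holds for every program with $n$ variables that satisfies Assumption~\ref{ass} and has $h$ as a ULB. Our aim is to determine $N^\star(\delta,\beta)$.

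\section{Probabilistic Objective Performance}\label{sec:perf}

\subsection{Confidence interval from one level of the ULB}

It is convenient to work with min-max problems in one dimension less.

\begin{Def}\label{def:model}
A \emph{model with bound $h$} is a triple $(Y,\Phi,F)$. Here $Y\subset\R^{n-1}$ is nonempty, bounded, open and convex, and $\Phi:Y\to\R$ is convex. The function $F:Y\times\D\to\R$ is measurable, convex in $y$, and satisfies $F(\cdot,d)\le\Phi$ for all $d$ and
\[
 \PP\big[\Phi(y)-F(y,d)\le h(\eps)\big]\ge\eps\qquad\text{for all }y\in Y,\ \eps\in[0,1).
\]
We write $\Psi_k\Let\max_{i\le k}F(\cdot,d_i)$. Infima without a subscript are over $Y$.
\end{Def}

\begin{Lem}\label{lem:red}
Let $h$ be a ULB and $\delta>0$. Either $\Jr-\Js\le\lip\delta$ for all samples, or there is a model with bound $h$ such that $\inf\Phi\ge\delta$ and
\[
 \Jr-\Js>\lip\delta\quad\Longrightarrow\quad\inf\Psi_N<0 .
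\]
In this model $F(y,d)=f(x(y),d)$ for an affine map $x:Y\to\X$, and $\Phi=\sup_{d}F(\cdot,d)$.
\end{Lem}

The next lemma provides one measure on the decisions that detects every convex minorant whose infimum is too low. It rests on Petty's minimal surface area position of a convex body.

\begin{Lem}\label{lem:test}
Let $Y$ and $\Phi$ be as in Definition~\ref{def:model}, and let $0\le t<\delta$. There is a probability measure $\mu$ on $Y$ such that every convex $\Psi\le\Phi$ with $\inf\Psi<\inf\Phi-\delta$ satisfies
\[
 \mu\big[\Phi-\Psi>t\big]\ge\frac1{2n}\Big(1-\frac t\delta\Big)^{n-1}.
\]
\end{Lem}

Both lemmas are proved in Appendix~\ref{app}.

\begin{Thm}[Explicit $\RCP$ Confidence Interval]\label{thm:one}
If $h$ is a ULB, $\eps\in(0,1)$ and $\delta>h(\eps)$, then
\[
 \PP^N\big[\Jr-\Js>\lip\delta\big]\le2n\Big(1-\frac{h(\eps)}\delta\Big)^{1-n}(1-\eps)^N .
\]
In particular, \eqref{goal} holds for
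$N\ge\frac1\eps\big(\log\frac{2n}\beta+(n-1)\log\frac{\delta}{\delta-h(\eps)}\big)$.
\end{Thm}

\begin{proof}
Take any model with bound $h$, and let $\mu$ be given by Lemma~\ref{lem:test} with $t=h(\eps)$. For each $y$, independence gives $\PP^N[\Phi(y)-\Psi_N(y)>t]\le(1-\eps)^N$. By Fubini's theorem the expectation of $\mu[\Phi-\Psi_N>t]$ is at most $(1-\eps)^N$. Markov's inequality and Lemma~\ref{lem:test} now yield
\begin{equation}\label{one-model}
 \PP^N\big[\inf\Psi_N<\inf\Phi-\delta\big]\le2n\big(1-h(\eps)/\delta\big)^{1-n}(1-\eps)^N .
\end{equation}
The theorem follows from Lemma~\ref{lem:red}.
\end{proof}

\subsection{The optimal sample size}

Theorem~\ref{thm:one} uses a single value of $h$. The optimal bound adds up the contributions of all values. Put
\[
 \ell\Let\log\frac{2n}\beta,\qquad \eps_\delta\Let\sup\{u\in[0,1):h(u)\le\delta\},
\]
with $\eps_\delta=0$ if the set is empty, and define
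\begin{equation}\label{Nh}
 W(M)\Let M\int_{\ell/M}^{\eps_\delta}\frac{\delta}{h(u)}\dd u,\qquad
 N_h(\delta,\beta)\Let\inf\{M>0:W(M)\ge n\}.
\end{equation}
The function $W$ is nondecreasing and vanishes for $M\le\ell$. Informally, a scenario that comes within $h(u)\le\delta$ of the worst case accounts for $\delta/h(u)$ decision variables, and the best $\ell$ scenarios are given up to pay for the confidence. Since the integrand is at least $1$, we have $N_h(\delta,\beta)\le(n+\ell)/\eps_\delta$. The latter is the order of the sample size given by Theorem~\ref{thm:old}.

The main step is the following lemma, proved in Appendix~\ref{app}. It allows a fixed fraction of $\Phi$ to be replaced by sampled constraints at a small cost.

\begin{Lem}\label{lem:step}
Consider a model with bound $h$ and $n\ge2$. Let $\kappa>0$, $s\ge0$ and $k\in\N$ satisfy
\begin{equation}\label{step}
 \int_{56(s+1)/k}^{1}\Big(\min\Big\{\frac{\kappa}{2h(u)},\frac n2\Big\}-1\Big)_{\!+}\dd u>\frac{32n}{k}.
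\end{equation}
Then $\inf\big(\frac78\Phi+\frac18\Psi_k\big)\ge\inf\Phi-\kappa$ with probability at least $1-e^{-s}$.
\end{Lem}

\begin{Thm}[Optimal $\RCP$ Confidence Interval]\label{thm:upper}
Let $h$ be a ULB, $\delta>0$ and $\beta\in(0,1)$. Then \eqref{goal} holds for all $N\ge10^5N_h(\delta,\beta)$.
\end{Thm}

\begin{proof}
Put $M\Let N/70000$. Then $M>N_h(\delta,\beta)$, so $W(M)\ge n$. In particular $\ell/M<\eps_\delta\le1$.

Suppose first that $M\eps_\delta\ge n/128$. Take $\eps=\eps_\delta/2$, so that $h(\eps)\le\delta$ and $N\eps/2\ge129M\eps_\delta\ge n+\ell$. The sum in Theorem~\ref{thm:old} is at most $2^{n-1}(1-\eps/2)^N\le e^{-\ell}\le\beta$, and we are done.

Assume from now on that $M\eps_\delta<n/128$. Then $n>128\ell>88$, and hence $\ell>5$. By Lemma~\ref{lem:red} it suffices to show, for any model with bound $h$, that $\inf\Psi_N\ge\inf\Phi-\delta$ with probability at least $1-\beta$. We extend the sample to an infinite sequence and use it in rounds.

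\emph{Step 1: the rounds.} Set $w_r\Let(7/8)^r$ and $\kappa_r\Let\sqrt{w_r}\,\delta/32$. Since $\sum_{r\ge0}\sqrt{w_r}<15.5$, we have $\sum_r\kappa_r<\delta/2$. Start from $T_0=0$ and $\Lambda_0=0$. Given a stopping time $T_r$ and a convex function $\Lambda_r$ determined by $d_1,\dots,d_{T_r}$, put
\[
 \Phi_r\Let w_r\Phi+\Lambda_r,\qquad F_r\Let w_rF+\Lambda_r .
\]
Conditionally on the past, $(Y,\Phi_r,F_r)$ is a model with bound $w_rh$. Let $T_{r+1}$ be the first $j>T_r$ for which
\[
 \inf\Big(\tfrac78\Phi_r+\tfrac18\max_{T_r<i\le j}F_r(\cdot,d_i)\Big)\ge\inf\Phi_r-\kappa_r ,
\]
and let $\Lambda_{r+1}\Let\Lambda_r+\frac{w_r}8\max_{T_r<i\le T_{r+1}}F(\cdot,d_i)$. The function in parentheses, for $j=T_{r+1}$, is exactly $\Phi_{r+1}$. By induction, for $r\ge1$,
\begin{equation}\label{rounds}
 \inf\Phi_r\ge\inf\Phi-\delta/2,\qquad \Lambda_r\le(1-w_r)\Psi_{T_r}.
\end{equation}

\emph{Step 2: the length of one round.} For $s\ge0$ let
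\[
 k\Let\big\lceil4096\sqrt{w_r}\,M+200(s+1)M/\ell\big\rceil .
\]
We verify \eqref{step} for the bound $w_rh$ and the tolerance $\kappa_r$. The lower limit of the integral is at most $\ell/(2M)$, and the ratio in the integrand is the nonincreasing function $\phi(u)\Let\delta/(64\sqrt{w_r}\,h(u))$.

If $\phi(\ell/M)\ge n/2$, the interval $[\ell/(2M),\ell/M]$ contributes
\[
 \frac{\ell}{2M}\Big(\frac n2-1\Big)\ge\frac{n\ell}{5M}>\frac{32n}k .
\]
Otherwise $\phi<n/2$ on $[\ell/M,1)$, and the integral is at least
\[
 \frac1{64\sqrt{w_r}}\int_{\ell/M}^{\eps_\delta}\Big(\frac\delta{h(u)}-64\Big)\dd u
 \ge\frac{n-64M\eps_\delta}{64\sqrt{w_r}\,M}>\frac{n}{128\sqrt{w_r}\,M}\ge\frac{32n}k .
\]
By Lemma~\ref{lem:step}, $T_{r+1}-T_r\le k$ with conditional probability at least $1-e^{-s}$. In particular all $T_r$ are almost surely finite. Define $\xi_r$ by
\[
 T_{r+1}-T_r=4096\sqrt{w_r}\,M+201(1+\xi_r)M/\ell .
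\]
As $M/\ell\ge1$, the conditional probability of $\xi_r>s$ is at most $e^{-s}$ for every $s\ge0$. Hence the conditional expectation of $e^{\xi_r/2}$ is at most $2$.

\emph{Step 3: the total length.} Let $R$ be the least integer with $w_R\le1/(2n)$. Then $R\le7.5\ell+1\le8\ell$. By Markov's inequality, $\sum_{r<R}\xi_r\le2(R+\ell)$ except with probability $2^Re^{-R-\ell}\le\beta/2$. Outside this exceptional event,
\[
 T_R\le(4096\cdot15.5+201\cdot26)M<69000M\le N-\lceil3M\rceil .
\]

\emph{Step 4: removing the remainder.} Apply \eqref{one-model} to the model $(Y,\Phi_R,F_R)$ and the next $\lceil3M\rceil$ scenarios, with $\eps=\ell/M$ and tolerance $\delta/2$. Since $w_Rh(\eps)\le\delta/(2n)$, the failure probability is at most $2en\,e^{-3\ell}\le\beta/2$. If neither exceptional event occurs, \eqref{rounds} gives $F_R(\cdot,d_i)\le\Psi_N$ for each of these scenarios, and therefore
\[
 \inf\Psi_N\ge\inf\Phi_R-\delta/2\ge\inf\Phi-\delta.\qedhere
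\]
\end{proof}

The converse holds for every ULB. Its hypothesis $\delta<h(1/4)$ only excludes the case in which, at every decision, a quarter of the scenarios are already accurate to within $\delta$.

\begin{Thm}[Lower Bound]\label{thm:lower}
Let $h:[0,1)\to[0,\infty]$ be nondecreasing and right-continuous, let $0<\delta<h(1/4)$ and $0<\beta\le1/4$, and put $\sigma\Let\log(1/\beta)/(64\ell)$. For every integer $1\le N<\sigma N_h(\delta,\beta)$ there is a program with $n$ variables, a Slater point and ULB $h$ for which
\[
 \PP^N\big[\Jr-\Js>\lip\delta\big]\ge\tfrac12\beta^{1/16}>\beta .
\]
\end{Thm}

\begin{proof}
Put $M\Let N/\sigma$, so that $W(M)<n$. Define
\[
 b\Let\min\{\tfrac14,\eps_\delta+\tfrac1M\},\quad a\Let\min\{\tfrac\ell M,b\},\quad
 \delta'\Let\min\{h(b),2\delta\},\quad \bar h\Let\min\{h,\delta'\}.
\]
Then $h(b)>\delta$, and so $\delta<\delta'\le2\delta$. Splitting the following integral at $\eps_\delta$ gives
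\begin{equation}\label{budget}
 M\int_a^b\frac{\delta'}{\bar h(u)}\dd u\le2W(M)+2\le4n .
\end{equation}
In particular $\bar h>0$ on $(a,b]$.

Let $\Sigma\Let\{y\in\R^n_+:\sum_jy_j=n\}$, which we identify with a subset of $\R^{n-1}$. Let $d=(j,u)$ be uniform on $\{1,\dots,n\}\times[0,1]$, and put
\[
 G(y,d)\Let\begin{cases}0,&u\le2a,\\ \min\{\delta',\ \frac12y_j\bar h(u/2)\},&2a<u\le2b,\\ \delta',&u>2b.\end{cases}
\]
This function is concave in $y$. The program minimizes $\gamma$ over $x=(y,\gamma)\in\Sigma\times[-\delta',\Gamma]$, with $f(x,d)\Let-G(y,d)-\gamma$. We have $\sup_df(x,d)=-\gamma$, so $\Jr=0$. A Slater point with $\gamma=\Gamma$ gives $\lip=1+\delta'/\Gamma$, and we take $\Gamma$ so large that $\lip\delta<\delta'$.

To see that $h$ is a ULB we must check $\PP[G(y,d)\le h(\eps)]\ge\eps$. This is trivial if $h(\eps)\ge\delta'$. Otherwise $\eps<b$, and $G(y,d)\le h(\eps)$ whenever $u\le2\eps$ and $y_j\le2$. At least half of the coordinates of $y$ are at most $2$, so this event has probability at least $\eps$.

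Write $d_i=(j_i,u_i)$ and let $A$ be the event that all $u_i$ exceed $2a$. Since $2a\le1/2$,
\[
 \PP^N[A]=(1-2a)^N\ge e^{-4aN}\ge e^{-4\sigma\ell}=\beta^{1/16}.
\]
Let $z_i\Let2\delta'/\bar h(u_i/2)$ if $2a<u_i\le2b$, and $z_i\Let0$ otherwise. By \eqref{budget},
\[
 \EE\Big[\sum_iz_i\,\Big|\,A\Big]=\frac{4N}{1-2a}\int_a^b\frac{\delta'}{\bar h(u)}\dd u\le32\sigma n\le\frac n2 .
\]
So, with probability at least $\frac12\beta^{1/16}$, the event $A$ occurs and $\sum_iz_i\le n$. In that case some $y\in\Sigma$ has $y_{j_i}\ge z_i$ for all $i$. Then $G(y,d_i)=\delta'$ for all $i$, and $\Js=-\delta'<\Jr-\lip\delta$.
\end{proof}

\begin{Cor}[Optimal Sample Size]\label{cor}
For every $n$ and $h$, all $0<\delta<h(1/4)$ and all $0<\beta\le1/4$,
\[
 \frac{\log(1/\beta)}{64\log(2n/\beta)}\,N_h(\delta,\beta)\le N^\star(\delta,\beta)\le\big\lceil10^5N_h(\delta,\beta)\big\rceil .
\]
If also $\beta\le1/(2n)$, the factor on the left is at least $1/128$. Thus $N^\star\asymp N_h$ with universal constants.
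\end{Cor}

\begin{Rem}[Chance constraints]
Let $J^\star_{\eps}$ be the optimal value under the chance constraint $\PP[f(x,d)\le0]\ge1-\eps$. By \cite[Lemmas 3.2 and 3.4]{MSL15}, $\Jr-\lip h(\eps)\le J^\star_\eps\le\Jr$. The sample sizes of Theorems~\ref{thm:one} and~\ref{thm:upper} therefore also give $J^\star_\eps-\Js\in[-\lip h(\eps),\lip\delta]$ with probability at least $1-\beta$.
\end{Rem}

\subsection{Lipschitz uncertainty}

In \cite[Proposition 3.8]{MSL15} a ULB is built from a Lipschitz constant and a lower bound $g$ on the measure of balls. These hypotheses contain more information than the resulting ULB. Wang and Jungers \cite{WJ22} exploit this by requiring a scenario near each of $n$ critical uncertainty values, which gives the failure probability $n(1-g(r))^N$. Averaging over the critical values removes the dimension when $g$ is convex, for instance when $g(r)$ is proportional to $r^k$ with $k\ge1$.

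\begin{Prop}\label{prop:lip}
Suppose that $\D$ has diameter at most $D$ and that $f(x,\cdot)$ is Lipschitz with constant $L_d>0$ for all $x$. Let $g:[0,D]\to[0,1]$ be continuous, convex and strictly increasing, with $g(0)=0$. Suppose that every open ball of radius $r\le D$ in $\D$ has probability at least $g(r)$. Then
\[
 \PP^N\big[\Jr-\Js>\lip L_d\,r\big]\le e\,\big(1-g(r)\big)^N\qquad\text{for }0<r<D .
\]
\end{Prop}

\begin{proof}
Use the model of Lemma~\ref{lem:red} with $\delta=L_dr$. Fix $0<r'<r$ and a compact convex set $Y'\subset Y$. The open sets $\{F(\cdot,v)>L_dr'\}$, $v\in\D$, cover $Y'$. By compactness and the minimax theorem there are finitely many $v_j\in\D$ and weights $\lambda_j\ge0$ of sum one with $\sum_j\lambda_jF(\cdot,v_j)\ge L_dr'$ on $Y'$. Let $R_j$ be the distance from $v_j$ to the nearest scenario. Then $F(\cdot,v_j)\le\Psi_N+L_dR_j$, so $\inf_{Y'}\Psi_N<0$ forces $\sum_j\lambda_jR_j>r'$.

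The function $\chi\Let-N\log(1-g)$ is convex and increasing, and $\PP^N[\chi(R_j)>z]\le e^{-z}$ for all $z$. By Markov's and Jensen's inequalities,
\[
 \PP^N\Big[\sum_j\lambda_jR_j>r'\Big]\le\sum_j\lambda_j\,\EE\big(\chi(R_j)-\chi(r')+1\big)_+\le e^{1-\chi(r')}.
\]
Let $Y'$ increase to $Y$ and $r'$ increase to $r$.
\end{proof}

\section{Extension to a Class of Non-Convex Programs}\label{sec:ext}

Following \cite[Section 4]{MSL15}, consider $m$ programs with data $(\X_k,f_k)$, a common objective and common scenarios. A decision is feasible if it is feasible for at least one of them. Programs with $q$ binary variables are of this form, with $m=2^q$. The robust value $J^\star_{\mathrm{RP}}$ and the scenario value $J^\star_{\mathrm{SP}}$ are the minima of the corresponding $m$ values. Suppose that each subprogram has a Slater point and the ULB $h$, and let $L$ be the largest of the constants $\lip$.

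\begin{Thm}[$\mathrm{RP}$ Confidence Interval]\label{thm:nonconvex}
If $N\ge10^5N_h(\delta,\beta/m)$, then
\[
 \PP^N\Big[J^\star_{\mathrm{RP}}-J^\star_{\mathrm{SP}}\in[0,L\delta]\Big]\ge1-\beta .
\]
Conversely, let $\delta<h(1/4)$, $\beta\le1/4$ and $m\ge2n\beta$. For every $N<N_h(\delta,\beta/m)/128$ this inequality fails for some program of the class.
\end{Thm}

\begin{proof}
The gap between the two minima is at most the largest of the $m$ individual gaps. The first claim thus follows from Theorem~\ref{thm:upper} and a union bound.

For the second, note that $\beta/m\le1/(2n)$, and take the program of Theorem~\ref{thm:lower} with $\beta/m$ in place of $\beta$. Let a scenario consist of $m$ independent copies of its uncertainty, and let subprogram $k$ use the $k$th copy. All robust values are $0$. The $m$ gaps exceed $L\delta$ independently, each with probability $p\ge\frac12(\beta/m)^{1/16}$. Hence $J^\star_{\mathrm{RP}}-J^\star_{\mathrm{SP}}>L\delta$ with probability at least
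\[
 1-e^{-mp}\ge1-\exp\big(-\tfrac12\beta^{1/16}\big)\ge\tfrac38\beta^{1/16}>\beta.\qedhere
\]
\end{proof}

In particular, for $m\ge n/2$ the sample size is optimal up to universal constants for all $\beta\le1/4$.

\section{Examples}\label{sec:ex}

\subsection{Example 1: Power laws}

Let $h(\eps)=\eps^\alpha$, $\delta<4^{-\alpha}$ and $\beta\le\min\{1/4,1/(2n)\}$. With $k=M\delta^{1/\alpha}$ we have $W(M)=k\int_{\ell/k}^1v^{-\alpha}\dd v$. Solving $W(M)=n$ and using Corollary~\ref{cor} gives
\[
 N^\star(\delta,\beta)\asymp\delta^{-1/\alpha}\cdot
 \begin{cases}
 \ell+n,&\alpha<1,\\[2pt]
 \ell+n/\log(2+n/\ell),&\alpha=1,\\[2pt]
 \ell+n^{1/\alpha}\ell^{1-1/\alpha},&\alpha>1,
 \end{cases}
\]
with constants depending only on $\alpha$. Theorem~\ref{thm:old} gives $\delta^{-1/\alpha}(\ell+n)$ in all three cases. It therefore has the optimal order exactly when $\alpha<1$. The first case also shows that the logarithmic dependence on $n$ in \cite{WJ22} cannot be obtained from a ULB alone.

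For numerical purposes Theorem~\ref{thm:one} is the bound to use. Take $\alpha=2$, $n=1000$, $\beta=10^{-6}$ and $\delta=10^{-4}$. Theorem~\ref{thm:old} requires $\eps\le0.01$ and $N\eps>n-1$, hence more than $99\,900$ scenarios. Theorem~\ref{thm:one} with $\eps=0.0015$ shows that $29\,500$ suffice.

\subsection{Example 2: Random subsets of constraints}

Let $y$ range over $\{y\in\R^n:y_j\ge-1,\ \sum_jy_j=0\}$, a set of dimension $n-1$. Let $d\subset\{1,\dots,n\}$ contain each index independently with probability $\eps$. Minimize $\gamma\in[-1,\Gamma]$, with $\Gamma$ large, subject to
\[
 f\big((y,\gamma),d\big)\Let\max\big\{-1,\ \max_{j\in d}y_j\big\}-\gamma\le0 .
\]
Then $\Jr=0$, and the function equal to $0$ on $[0,\eps)$ and to $\infty$ elsewhere is a ULB. If some index occurs in no scenario, then $\Js=-1$; otherwise $\Js=0$. The gap thus equals $1$ with probability
\[
 1-\big(1-(1-\eps)^N\big)^n\sim n(1-\eps)^N\qquad(N\to\infty).
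\]
Theorem~\ref{thm:one} gives $2n(1-\eps)^N$, so its prefactor is within a factor $2$ of the best possible. The example also shows that the term $\log n$ in $\ell$ cannot be deleted from Theorem~\ref{thm:upper}, even for fixed $\beta$.

\section{Conclusion and Future Direction}\label{sec:concl}

A uniform level-set bound determines the number of scenarios needed for the optimal value through the integral \eqref{Nh}. Two questions remain. The first concerns fixed $\beta$ and large $n$, where the two sides of Corollary~\ref{cor} differ by a factor of order $\log n$. Example~2 shows that the upper bound is attained for some $h$, but we have not found the exact order for every $h$. The second concerns the constant in Theorem~\ref{thm:upper}. We did not optimize it, and a much smaller value would be needed for that theorem to be of numerical use.

\appendix
\section{Technical Proofs}\label{app}

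\begin{proof}[Proof of Lemma~\ref{lem:red}]
If $\lip=0$, then $x_0$ is optimal for both programs and the gap is zero. Assume $\lip>0$. Then $c\ne0$, and $S\Let\{x\in\X:c\tr x=\Jr-\lip\delta\}$ has dimension at most $n-1$.

Let $x\in S$ and $\gamma\Let\sup_df(x,d)$. Since $c\tr x<\Jr$, we have $\gamma>0$. The point $(s_0x+\gamma x_0)/(s_0+\gamma)$ is feasible for $\RCP$. Hence, as in \cite[Lemma 3.4]{MSL15},
\[
 \Jr\le c\tr x+\frac\gamma{s_0+\gamma}\,c\tr(x_0-x)\le c\tr x+\lip\gamma ,
\]
which gives $\gamma\ge\delta$.

Suppose that $\Js<\Jr-\lip\delta$. Then some $x$ feasible for $\SCP$ has $c\tr x<\Jr-\lip\delta<c\tr x_0$. The open segment from $x$ to $x_0$ meets $S$ at a point where $\max_if(\cdot,d_i)<0$. By convexity this inequality also holds somewhere in the relative interior of $S$. In particular, this case cannot occur if $S$ is empty. If $S$ is nonempty, parametrize its relative interior affinely by a bounded open convex set $Y\subset\R^{n-1}$, adding dummy coordinates if necessary. This gives the model.
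\end{proof}

\begin{Rem}\label{rem:unique}
Theorem~\ref{thm:old} follows from \cite{CG08} without a uniqueness assumption. That paper bounds by the binomial sum the probability that the solution violates a new constraint with probability above $\eps$, for programs with closed convex constraints, unique solutions and feasible sets with nonempty interior. In the model of Lemma~\ref{lem:red}, take a compact convex body $Y'\subset Y$ and $\eta>0$. Minimize $\gamma$ over $y\in Y'$ subject to $\gamma\ge\eta|y|^2-1$ and $\gamma\ge\eta|y|^2+F(y,d_i)$ for all $i$. This program has $n$ variables and satisfies those conditions. If its value is negative, its solution has violation probability at least $\eps$, because $\Phi\ge\delta\ge h(\eps)$. Apply \cite{CG08} at levels increasing to $\eps$, and then let $Y'$ increase to $Y$ and $\eta$ decrease to $0$.
\end{Rem}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
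For $n=1$ the set $Y$ is a point and the claim is trivial, so let $n\ge2$. We use a theorem of Petty \cite{Pet61}; see also \cite{GP99}. For every convex body $B\subset\R^n$ there is a Euclidean structure in which its surface area measure $\sigma_B$ is isotropic. This means that $\int\langle u,\xi\rangle^2\dd\sigma_B(u)=|\partial B|/n$ for all unit vectors $\xi$, where $|\cdot|$ denotes $(n-1)$-dimensional Hausdorff measure. Let $P_\xi$ be the orthogonal projection along $\xi$. Cauchy's projection formula then gives
\begin{equation}\label{petty}
 |P_\xi B|=\frac12\int|\langle u,\xi\rangle|\dd\sigma_B(u)\ge\frac{|\partial B|}{2n}.
\end{equation}

Put $\varphi\Let\Phi-\inf\Phi+\delta\ge\delta$. On the open cone $C\Let\{(ry,r):y\in Y,\ r>0\}$ define $\tilde\varphi(ry,r)\Let r\varphi(y)$. This function is convex and positively homogeneous. The set $B\Let\{z\in C:\tilde\varphi(z)<1\}$ is open, bounded and convex. Its boundary contains $S\Let\{z\in C:\tilde\varphi(z)=1\}$, which is the image of $Y$ under the homeomorphism $y\mapsto(y,1)/\varphi(y)$. Fix a Euclidean structure in which \eqref{petty} holds for $B$. Let $\mu$ be the normalized surface measure of $S$, carried back to $Y$.

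Let $\Psi$ be as in the statement. Put $\psi\Let\Psi-\inf\Phi+\delta\le\varphi$, and extend it to $\tilde\psi$ on $C$ in the same way. Choose $x\in Y$ with $\psi(x)<0$, and set $\xi\Let(x,1)$ and $\theta\Let t/\delta$.

Take $z\in(1-\theta)B$. The ray $z+s\xi$, $s\ge0$, stays in $C$, and $\tilde\varphi$ tends to infinity along it. So it meets $S$ at some point $z'=z+s\xi=(y,1)/\varphi(y)$. Since $\tilde\psi$ is subadditive,
\[
 \frac{\psi(y)}{\varphi(y)}=\tilde\psi(z')\le\tilde\psi(z)+s\psi(x)\le\tilde\varphi(z)<1-\theta .
\]
Hence $\Phi(y)-\Psi(y)>\theta\varphi(y)\ge t$.

Thus the part of $S$ that corresponds to $\{\Phi-\Psi>t\}$ projects along $\xi$ onto a set containing $(1-\theta)P_\xi B$. Orthogonal projections do not increase Hausdorff measure. By \eqref{petty}, this part of $S$ has measure at least $(1-\theta)^{n-1}|\partial B|/(2n)$. Since $|S|\le|\partial B|$, the lemma follows.
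\end{proof}

The proof of Lemma~\ref{lem:step} follows the weighted volume of the set of decisions not yet excluded, as in the centre of gravity method of convex optimization. It handles the conditioning on failure by a standard relative entropy argument; see \cite{Csi84}. The point specific to our problem is to test the ULB at the \emph{midpoint} of two independent random decisions. This produces the square in \eqref{square}, which allows all levels of $h$ to be added up.

We use the Pr\'ekopa--Leindler inequality \cite{Pre73}. If $\theta\in(0,1)$ and nonnegative measurable functions on a Euclidean space satisfy $g((1-\theta)z+\theta x)\ge g_0(z)^{1-\theta}g_1(x)^\theta$ for all $z,x$, then $\int g\ge(\int g_0)^{1-\theta}(\int g_1)^\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
After shifting and rescaling $\Phi$, $F$ and $h$, we may assume that $\inf\Phi=0$ and $\kappa=1$. Put $G\Let\Phi-F\ge0$ and $K\Let\{y\in Y:\Phi(y)<1\}$. Let $\mathcal B$ be the event $\inf_K\Psi_k<-7$.

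\emph{Step 1: the conclusion holds outside $\mathcal B$.} On $K$ we then have $\frac78\Phi+\frac18\Psi_k\ge-\frac78$. Let $y\notin K$ and $\eta\in(0,1)$. Choose $z$ with $\Phi(z)<\eta$ and put $\lambda\Let(1-\eta)/\Phi(y)\in(0,1)$. The point $(1-\lambda)z+\lambda y$ lies in $K$, so convexity gives $-7\le\eta+\lambda\Psi_k(y)$. Letting $\eta\to0$ yields $\Psi_k(y)\ge-7\Phi(y)$. Thus $\frac78\Phi(y)+\frac18\Psi_k(y)\ge0$.

It remains to show that $\PP^k[\mathcal B]\le e^{-s}$. We assume $\PP^k[\mathcal B]>e^{-s}$ and contradict \eqref{step}.

\emph{Step 2: conditioning on $\mathcal B$.} Let $\mathbb Q\Let\PP^k[\,\cdot\mid\mathcal B]$. Draw $(d_1,\dots,d_k)$ from $\mathbb Q$ and, independently, a uniform index $i\in\{1,\dots,k\}$. Put $\omega\Let(i,d_1,\dots,d_{i-1})$. Let $\rho(\omega,\cdot)$ be the conditional density of $d_i$ given $\omega$, with respect to $\PP$. From now on $\EE$ and $\Pr$ refer to a pair $(\omega,d)$ in which $\omega$ has this law and $d\sim\PP$ is independent of $\omega$.

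The chain rule for relative entropy gives
\[
 \EE[\rho\log\rho-\rho+1]=\frac1k\log\frac1{\PP^k[\mathcal B]}\le\frac sk .
\]
The integrand is nonnegative, and it exceeds $1/7$ when $\rho<1/2$. Hence
\begin{equation}\label{rho}
 \Pr[\rho<\tfrac12]\le7s/k .
\end{equation}

\emph{Step 3: the potential.} Let $K_j\Let\{y\in K:F(y,d_l)<-3\text{ for all }l\le j\}$. These sets are open, convex and decreasing, and $K_0=K$. On $\mathcal B$ some $x\in K$ has $\Psi_k(x)<-7$. Since $\Psi_k<1$ on $K$, we get $K_k\supset\frac12(x+K)$.

For a convex function $V:K\to[0,n]$, let $\nu_\omega$ be the probability measure on $K_{i-1}$ with density proportional to $e^{-V}$. Put
\[
 \bar\nu\Let\EE\,\nu_\omega,\qquad I(\omega,d)\Let-\log\nu_\omega\big[F(\cdot,d)<-3\big]\in[0,\infty].
\]
Along a sample in $\mathcal B$ these quantities telescope. Their sum over $i=1,\dots,k$, with $d=d_i$, is
\[
 \log\frac{\int_Ke^{-V}}{\int_{K_k}e^{-V}}\le n+(n-1)\log2\le2n .
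\]
Therefore $\EE[\rho I]\le2n/k$, with the convention $0\cdot\infty=0$, and
\begin{equation}\label{info}
 \EE\big[I;\ \rho\ge\tfrac12\big]\le4n/k .
\end{equation}

We choose $V$ so that
\begin{equation}\label{fix}
 V(y)=n\int_K\Phi\Big(\frac{y+y'}2\Big)\dd\bar\nu(y')\qquad\text{for all }y\in K .
\end{equation}
Such a $V$ exists. The convex functions from $K$ to $[0,n]$ form a convex subset of $L^1(K)$. It is compact, because a bounded sequence of convex functions has a locally uniformly convergent subsequence. The right side of \eqref{fix} maps this set into itself. The map is continuous: if $V_j\to V$ in $L^1(K)$, then each $\nu_\omega$ converges in total variation, and so does $\bar\nu$ by dominated convergence. Schauder's fixed point theorem gives \eqref{fix}.

\emph{Step 4: one endpoint.} Fix $\theta\in[2/n,1)$ and $d\in\D$. Put $a\Let n\theta/2\ge1$ and
\[
 E_d\Let\Big\{(y,y')\in K^2:G\Big(\frac{y+y'}2,d\Big)\le\frac\theta2\Big\},\qquad
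 q(y)\Let\bar\nu\{y':(y,y')\in E_d\}.
\]
Let $z\in K_{i-1}$, let $x\in A\Let K_{i-1}\cap\{F(\cdot,d)<-3\}$, and put $y\Let(1-\theta)z+\theta x\in K_{i-1}$. For $y'\in K$, write $\hat z,\hat x,\hat y$ for the midpoints of $z,x,y$ with $y'$, and set
\[
 \Delta(y')\Let(1-\theta)\Phi(\hat z)+\theta\Phi(\hat x)-\Phi(\hat y)\ge0 .
\]
We have $F(\hat x,d)\le\frac12(-3+1)=-1$, so $G(\hat x,d)\ge1$. By the convexity of $F$,
\[
 G(\hat y,d)\ge(1-\theta)G(\hat z,d)+\theta G(\hat x,d)-\Delta(y')\ge\theta-\Delta(y').
\]
Thus $(y,y')\in E_d$ implies $\Delta(y')\ge\theta/2$. Integrating over $y'$ and using \eqref{fix}, we obtain
\[
 (1-\theta)V(z)+\theta V(x)-V(y)=n\int\Delta\dd\bar\nu\ge a\,q(y).
\]
The Pr\'ekopa--Leindler inequality therefore applies to $g=e^{-V-aq}\mathbf 1_{K_{i-1}}$, $g_0=e^{-V}\mathbf 1_{K_{i-1}}$ and $g_1=e^{-V}\mathbf 1_A$. It gives
\[
 \int e^{-aq}\dd\nu_\omega\ge\nu_\omega[A]^\theta=e^{-\theta I(\omega,d)} .
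\]
Put $\zeta\Let\min\{1,\theta I\}$, and let $\bar\zeta(d)$ be its average over $\omega$. For $v\ge0$ we have $\frac12\min\{1,v\}\le1-e^{-v}\le\min\{1,v\}$. Since $q$ does not depend on $\omega$, averaging over $\omega$ yields
\begin{equation}\label{endpoint}
 \int\min\{1,aq\}\dd\bar\nu\le2\bar\zeta(d).
\end{equation}

\emph{Step 5: two endpoints.} Let $U\Let\{y:aq(y)>1\}$. A pair in $E_d$ either lies in $U\times U$ or has a coordinate outside $U$. The set $E_d$ is symmetric, so \eqref{endpoint} gives
\begin{equation}\label{square}
 (\bar\nu\otimes\bar\nu)[E_d]\le\bar\nu[U]^2+2\int_{K\setminus U}q\dd\bar\nu\le4\bar\zeta(d)^2+\frac4a\,\bar\zeta(d).
\end{equation}
Let $\pi(\theta)\Let\inf_{y\in K}\PP[G(y,d)\le\theta/2]$. Integrate \eqref{square} over $d\sim\PP$. Fubini's theorem on the left and Jensen's inequality on the right give
\[
 \pi(\theta)\le4\,\EE[\zeta^2]+\frac4a\,\EE[\zeta].
\]
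By \eqref{rho}, the event $\rho<\frac12$ contributes at most $56s/k$ to the right side. On its complement, \eqref{info} bounds the second term by $\frac{4\theta}a\cdot\frac{4n}k=\frac{32}k$. With $u_0\Let56(s+1)/k$ we conclude that
\begin{equation}\label{level}
 \big(\pi(\theta)-u_0\big)_+\le4\,\EE\big[\min\{1,\theta I\}^2;\ \rho\ge\tfrac12\big].
\end{equation}

\emph{Step 6: adding up the levels.} Integrate \eqref{level} against $\theta^{-2}\dd\theta$ over $[2/n,1)$. Since $\int_0^\infty\min\{1,\theta I\}^2\theta^{-2}\dd\theta=2I$, the right side gives at most $32n/k$ by \eqref{info}. On the left, $2h(u)\le\theta$ implies $\pi(\theta)\ge u$. The left side therefore gives at least
\[
 \int_{u_0}^1\int_{2/n}^1\mathbf 1_{\{2h(u)\le\theta\}}\frac{\dd\theta}{\theta^2}\dd u
 =\int_{u_0}^1\Big(\min\Big\{\frac1{2h(u)},\frac n2\Big\}-1\Big)_{\!+}\dd u .
\]
This contradicts \eqref{step}.
\end{proof}

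\end{document}
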